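\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbf E}
\newcommand{\cs}{\mathsf c}
\newcommand{\sn}{\mathsf s}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title[Sharp asymptotic equivalence]{Asymptotic Equivalence for Nonparametric Regression:\\ Sharp Conditions and Rates in Any Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Independent observations $X_i$, $i=1,\dots,n$, have densities $p(x,f(t_i))$, where $t_i\in[0,1]^d$ and $f$ is an unknown $\R^k$-valued function of H\"older smoothness $\beta$. The root density is assumed differentiable in quadratic mean with a remainder of order $1+\alpha$, where $0<\alpha\le1$. Under mild further conditions we show that, if $2\alpha\beta>d$, the Le Cam distance to a Gaussian regression model with the same Fisher information is $O(n^{-(2\alpha\beta-d)/(4\beta+2d)})$. The condition $2\alpha\beta>d$ cannot be weakened for any $\alpha$. For $\alpha=1$ the rate is exact for every one-parameter family with a skewed score. The equivalence theorem of Grama and Nussbaum is a special case. The proof applies Stein's method directly to Bayes risks and uses no strong approximation.
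\end{abstract}
\maketitle

\section{Introduction}

Suppose that one observes
\begin{equation}\label{loc}
X_i=f(t_i)+\xi_i,\qquad i=1,\dots,n,
\end{equation}
where the design points $t_i$ fill the cube $[0,1]^d$, the errors are i.i.d.\ with a known density $p$, and $f$ ranges over a H\"older ball with exponent $\beta$. We ask when this experiment is asymptotically equivalent, in Le Cam's sense, to
\begin{equation}\label{locG}
Y_i=f(t_i)+I^{-1/2}\varepsilon_i,\qquad i=1,\dots,n,
\end{equation}
with standard normal $\varepsilon_i$ and with $I$ the Fisher information of $p$. Grama and Nussbaum \cite{GN02} proved equivalence for $d=1$, $t_i=i/n$ and $\beta>1/2$. Besides smoothness of $s=\sqrt p$, they require that $p$ be positive and that the score and related difference quotients have moments of an order above $(4\beta+2)/(2\beta-1)$. This order tends to infinity as $\beta\downarrow1/2$.

For the model (\ref{loc}) our results read as follows. Let $s$ be absolutely continuous with $s'\in L^2$, and suppose that for some $\alpha\in(0,1)$
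\begin{equation}\label{nik}
\|s'(\cdot+v)-s'\|_{L^2}\le C|v|^\alpha,\qquad v\in\R.
\end{equation}
Then (\ref{loc}) and (\ref{locG}) are asymptotically equivalent whenever $2\alpha\beta>d$, with no other assumption on $p$. Gamma errors with shape parameter $2+2\alpha$ satisfy (\ref{nik}), and for them equivalence fails whenever $2\alpha\beta\le d$.

As in \cite{GN02}, the location model is one instance of a larger class, in which $X_i$ has density $p(x,f(t_i))$ for a given parametric family. We allow the parameter to be a vector. Our main theorem says that two regular families with the same Fisher information generate experiments whose Le Cam distance is at most a constant times
\begin{equation}\label{gamma}
\gamma_n=n^{-(2\alpha\beta-d)/(4\beta+2d)}.
\end{equation}
One of the two families can always be chosen Gaussian. For a real parameter this gives the model $Y_i=\Gamma(f(t_i))+\varepsilon_i$, where $\Gamma'=\sqrt I$. For Poisson, binary and all other non-Gaussian one-parameter exponential family regressions, we determine the exact order of the distance for every $d$ and every $\beta$.

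The theory of asymptotic equivalence for nonparametric models goes back to Brown and Low \cite{BL} and Nussbaum \cite{N}. Exponential family regression on an interval was treated in \cite{GN98}, with a rate that contains logarithmic factors; \cite{GN02} states no global rate. Rei\ss\ \cite{R} reached the threshold $\beta>d/2$ for regression with Gaussian noise. For additive models see \cite{JMR}, and for error densities with jumps see \cite{MR}. The closest results on exact rates are those of Ray and Schmidt-Hieber \cite{RS}, who build on \cite{BCLZ}. For density and Poisson intensity estimation on an interval they obtain the order (\ref{gamma}), with $\alpha=d=1$, when $1/2<\beta\le1$. They point out that their Haar coupling does not extend to $\beta>1$, and that $d>1$ calls for other techniques. We know of no earlier result for general non-Gaussian regression that reaches $\beta>d/2$ with $d>1$, or that gives the exact order of the distance.

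Section \ref{back} recalls the facts on the Le Cam distance that we use. Section \ref{res} states the results and outlines the method, and Section \ref{ex} gives examples. The central inequality, which concerns exponential tilts of independent random vectors, is proved in Section \ref{gen}. Section \ref{appl} connects it with regression. The local result, the global result and the lower bounds are proved in Sections \ref{plocal}, \ref{pglobal} and \ref{plower}. The Appendix contains three auxiliary lemmas.

\section{Background on asymptotic equivalence}\label{back}

All our experiments are dominated and have standard Borel sample spaces. For $\cE=\{P_f\}$ and $\cG=\{Q_f\}$ with a common parameter set, let
\[
\delta(\cE,\cG)=\inf_M\sup_f\|MP_f-Q_f\|_{\rm TV},\qquad
\Delta(\cE,\cG)=\max\{\delta(\cE,\cG),\delta(\cG,\cE)\},
\]
where $M$ runs over Markov kernels and $\|P-Q\|_{\rm TV}=\sup_S|P(S)-Q(S)|$. Two sequences of experiments are \emph{asymptotically equivalent} if their distance $\Delta$ tends to zero.

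A \emph{finite decision problem} consists of finitely many parameter points $f$ with weights $\pi_f\ge0$, finitely many actions $z$, and gains $w(z,f)\in[0,\pi_f]$. If $P_f$ has $\mu$-density $p_f$, the Bayes value of the problem in $\cE$ is
\[
V(\cE)=\int\max_z\sum_fw(z,f)\,p_f\,d\mu .
\]
Le Cam's randomization criterion (\cite[Chapter 2]{LC}, \cite[Chapter 6]{T}) states that
\begin{equation}\label{rand}
\Delta(\cE,\cG)=\sup|V(\cE)-V(\cG)|,
\end{equation}
the supremum being over all finite decision problems with $\sum_f\pi_f=1$. We also use the elementary bounds
\begin{equation}\label{tv}
\begin{gathered}
|V(\cE)-V(\cG)|\le\sum_f\pi_f\|P_f-Q_f\|_{\rm TV},\\
\|\otimes_iP_i-\otimes_iQ_i\|_{\rm TV}^2\le\sum_i\|\sqrt{p_i}-\sqrt{q_i}\|^2 .
\end{gathered}
\end{equation}
The first holds for experiments on a common sample space. Here and below, $\|\cdot\|$ without a subscript is the norm of $L^2(\mu)$, or of another Hilbert space indicated by the context.

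\section{Formulation of the results}\label{res}

\subsection{The parametric model}
Let $\Theta\subset\R^k$ be bounded and convex, with nonempty interior. Let $\{P_\theta:\theta\in\Theta\}$ be a family with densities $p(\cdot,\theta)$ with respect to a $\sigma$-finite measure $\mu$, and write $s_\theta=\sqrt{p(\cdot,\theta)}$. The supports may depend on $\theta$.

\subsection{The nonparametric model}
Let $\beta,L>0$, and let $q$ be the largest integer smaller than $\beta$. The parameter set $\Sigma$ consists of all $f:[0,1]^d\to\Theta$ whose partial derivatives of order $q$ are H\"older continuous with exponent $\beta-q$ and constant $L$. The experiment $\cE^n$ is generated by independent observations $X_i\sim P_{f(t_i)}$, $i=1,\dots,n$, with $f\in\Sigma$.

Dyadic cubes are taken half-open, adjusted at the boundary so that each generation partitions $[0,1]^d$. We write $|K|$ for the volume of a cube $K$ and $\|\cdot\|_K$ for the supremum norm on it. The design is assumed to satisfy the following condition, with a constant $B$.
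\begin{description}
\item[D] Each dyadic cube $K$ with $n|K|\ge(\log n)^2$ contains between $n|K|/B$ and $Bn|K|$ design points.
\end{description}
The regular grid $\{1/N,\dots,N/N\}^d$, $n=N^d$, satisfies (D) for large $n$.

\subsection{Regularity assumptions}
For $\alpha\in(0,1]$, we call the family \emph{$\alpha$-regular} if there are a constant $A$ and functions $\dot s_\theta\in L^2(\mu;\R^k)$ such that the following hold for all $\theta,\theta'\in\Theta$.
\begin{description}
\item[A1] $\|s_{\theta'}-s_\theta-\ip{\theta'-\theta}{\dot s_\theta}\|\le A|\theta'-\theta|^{1+\alpha}$.
\item[A2] The eigenvalues of $I(\theta)=4\int\dot s_\theta\dot s_\theta^{\top}d\mu$ lie in $[A^{-1},A]$, and $\|s_{\theta'}-s_\theta\|\ge|\theta'-\theta|/A$.
\item[A3] $\dot s_\theta=\frac12\dot l_\theta s_\theta$ for a function $\dot l_\theta$, the score, which satisfies
\[
\E_\theta\,|\dot l_\theta|^2\min(1,|\dot l_\theta|^2/y^2)\le Ay^{-2\alpha},\qquad y\ge1 .
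\]
\end{description}
A uniform bound on $\E_\theta|\dot l_\theta|^{2+2\alpha}$ implies the inequality in (A3), and for $\alpha=1$ the two are equivalent. \emph{For $\alpha<1$, condition (A3) is automatic} if (A1) extends to a neighborhood of the closure of $\Theta$; see Lemma \ref{auto}. Differentiating $\|s_\theta\|^2=1$ along segments in $\Theta$ gives $\E_\theta\dot l_\theta=0$.

The letters $c,C$ denote positive constants that may change from line to line. They depend only on $\alpha,\beta,d,k,L,A,B$ and the diameter of $\Theta$. In the lower bounds they may also depend on the family and on the chosen point $\theta_0$. We assume throughout that $n$ is large.

\subsection{Local result}
Let $a$ be the largest power of $1/2$ not exceeding $n^{-1/(2\beta+d)}$, and let $\cK$ be the partition into dyadic cubes of side $a$. Put
\begin{equation}\label{scales}
D=a^{-d},\quad m=na^d,\quad T=a^{-\beta},\qquad\text{so that}\quad m\asymp T^2,\quad D^{1/2}T^{-\alpha}\asymp\gamma_n .
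\end{equation}
Number the design points so that those in any dyadic cube are consecutive. A \emph{half} $\cJ$ is the set of odd, or the set of even, indices. Denote by $\cE^{\cJ}$ the experiment generated by $X_i$, $i\in\cJ$.

A \emph{center} is a function $g$ that coincides on each $K\in\cK$ with some element of $\Sigma$. Let $\cG_g^{\cJ}$ be the experiment generated by
\[
Y_i=f(t_i)+I(g(t_i))^{-1/2}\varepsilon_i,\qquad i\in\cJ,\quad f\in\Sigma,
\]
where the $\varepsilon_i$ are independent standard normal vectors in $\R^k$.

\begin{theorem}\label{local}
Let the family be $\alpha$-regular, let $2\alpha\beta>d$, and assume (D). For every half $\cJ$, every center $g$ and every finite decision problem,
\[
|V(\cE^{\cJ})-V(\cG_g^{\cJ})|\le C\gamma_n\sum_f\pi_f\Big(\frac1D\sum_{K\in\cK}e^{CT\|f-g\|_K}\Big)^{1/2}.
\]
\end{theorem}

\subsection{Global result}
The following theorem is our main result.

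\begin{theorem}\label{global}
Let $\cE^n$ and $\widetilde\cE^n$ be generated by two $\alpha$-regular families on $\Theta$ with the same Fisher information $I(\cdot)$, and by the same design satisfying (D). If $2\alpha\beta>d$, then
\[
\Delta(\cE^n,\widetilde\cE^n)\le C\,n^{-(2\alpha\beta-d)/(4\beta+2d)} .
\]
The same bound holds if the design points are observed i.i.d.\ random variables with a fixed density bounded above and away from zero on $[0,1]^d$.
\end{theorem}

\begin{corollary}\label{cor}
Let the family be $\alpha$-regular, let $2\alpha\beta>d$, and let the design be as in Theorem \ref{global}. Let $\cG^n$ be generated by
\[
Y_i=\Gamma(f(t_i))+\varepsilon_i,\qquad i=1,\dots,n,\quad f\in\Sigma .
\]
Then $\Delta(\cE^n,\cG^n)\le C\gamma_n$ in each of the following cases:
\begin{enumerate}
\item[(i)] $k=1$, $\Gamma'=\sqrt I$, and the $\varepsilon_i$ are independent standard normal variables;
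\item[(ii)] $k$ is arbitrary, $\Gamma(\theta)=2s_\theta$, and the $\varepsilon_i$ are independent standard white noises on $L^2(\mu)$.
\end{enumerate}
\end{corollary}

\begin{remark}
The global theorem of \cite{GN02} is contained in case (i). Restrict their parameter interval to $[-L,L]$. If $\delta_1$ and $\delta_2$ are the exponents in their conditions (R1) and (R2), take $\alpha=\min(\delta_1,\delta_2-1)$, which exceeds $1/(2\beta)$. Then (A1), (A3) and the eigenvalue bounds follow from (R1)--(R3).

The last inequality in (A2) holds for small $|\theta'-\theta|$ by (R1) and (R3). It holds for the other pairs because their condition (G1) provides a uniformly consistent estimator of constant functions. We do not need positivity of the densities or their condition (G2), and we construct the preliminary estimator instead of assuming it.
\end{remark}

\subsection{Lower bounds}
In this subsection $k=1$, $\beta>0$ is arbitrary, the design is nonrandom and satisfies (D), and $\cG^n$ is as in Corollary \ref{cor}(i).

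\begin{theorem}\label{lower}
Let the family be $1$-regular and let $\theta_0$ be an interior point of $\Theta$.
\begin{enumerate}
\item[(i)] If $\E_{\theta_0}\dot l_{\theta_0}^{\,3}\ne0$, then
$\Delta(\cE^n,\cG^n)\asymp\min\{1,n^{-(2\beta-d)/(4\beta+2d)}\}$.
\item[(ii)] If $\dot l_{\theta_0}$ is not normally distributed under $P_{\theta_0}$ and the design is the regular grid, then $\cE^n$ and $\cG^n$ are asymptotically equivalent if and only if $\beta>d/2$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{gam}
Let $0<\alpha<1$, and let the errors in (\ref{loc}) have density proportional to $x^{1+2\alpha}e^{-x}$ on $(0,\infty)$. This family is $\alpha$-regular, and $\Delta(\cE^n,\cG^n)\ge c\min(1,\gamma_n^2)$. Consequently $\cE^n$ and $\cG^n$ are asymptotically equivalent if and only if $2\alpha\beta>d$.
\end{theorem}

\begin{remark}
For $\alpha<1$ we determine the exact threshold, but not the exact rate. Also, since we rely on (\ref{rand}), the Markov kernels that realize the equivalence are not exhibited.
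\end{remark}

The proof of Theorem \ref{global} has three steps.
\begin{itemize}
\item Near a center, replace the likelihood by an exponential tilt of truncated scores.
\item Rotate the vector of scores into a Gaussian vector and bound the derivative of the Bayes value along the way.
\item Estimate the center from one half of the sample and change the family on the other half. This is the globalization scheme of \cite{N,GN98,GN02}.
\end{itemize}
The second step replaces the Hungarian construction. The use of exchangeable pairs along a Gaussian interpolation, with a truncation that depends on the interpolation time, comes from Bonis' work \cite{Bo} on Wasserstein distances. Nested approximation spaces were used for Gaussian regression by Rei\ss\ \cite{R}. Our contribution to the method is to split each resampling step along such spaces, and to control its fine-scale part by the convexity of the Bayes value.

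\section{Examples}\label{ex}

\subsection{Location type regression model}
Suppose that $s=\sqrt p$ is absolutely continuous, that $s'\in L^2$, and that (\ref{nik}) holds. Integrating (\ref{nik}) gives (A1) on the whole line, and $I=4\|s'\|^2>0$. The function $v\mapsto\|s(\cdot+v)-s\|/|v|$ is continuous and positive for $v\ne0$, and tends to $\|s'\|$ at $0$. So (A2) holds on any bounded interval. For $\alpha<1$, Lemma \ref{auto} gives (A3). This proves the assertion made in the Introduction.

Logistic, Cauchy and Student errors are $1$-regular. For them, by Theorem \ref{lower}(ii), equivalence on the grid holds exactly when $\beta>d/2$.

\subsection{Exponential family model}
Let $p(x,\theta)=\exp(\theta U(x)-\Phi(\theta))$ with $U$ nondegenerate, and let $\Theta$ be a compact interval in the interior of the natural parameter space. The family is $1$-regular and the third moment of its score is $\Phi'''(\theta)$. This vanishes identically only if $U$ is normal. In every other case Theorem \ref{lower}(i) gives the exact order of the distance.

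The same holds after a smooth change of parameter. Examples are the Poisson model with $\Gamma(\theta)=2\sqrt\theta$, the binary model with $\Gamma(\theta)=2\arcsin\sqrt\theta$, and the model $N(0,\theta^2)$ with $\Gamma(\theta)=\sqrt2\log\theta$.

As a vector example, let $X_i$ take $k+1$ values with probabilities $f_0(t_i),\dots,f_k(t_i)$ bounded away from zero. For $\beta>d/2$, Corollary \ref{cor}(ii) gives equivalence with $Y_{ij}=2\sqrt{f_j(t_i)}+\varepsilon_{ij}$, $0\le j\le k$.

\section{Gaussian approximation of exponential tilts}\label{gen}

\subsection{A bound for Bayes values}
In this section constants depend only on $k$, and $T$ is an arbitrary number. Let $\iota_i:\R^k\to(\R^k)^n$ be the embedding of the $i$-th block of coordinates. We assume the following.
\begin{description}
\item[C1] $\eta_1,\dots,\eta_n$ are independent centered vectors in $\R^k$ with identity covariance, $|\eta_i|\le T$ and $\E|\eta_i|^4\le\kappa$.
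\item[C2] $0=\Pi_{-1}\le\Pi_0\le\dots\le\Pi_J=\Id$ are orthogonal projections of $(\R^k)^n$, and $T^{-2}\le\ell_0\le\dots\le\ell_J$ are numbers such that $|\Pi_r\iota_ix|^2\le\ell_r|x|^2$ for all $r,i,x$.
\end{description}
Note that $T,\kappa\ge1$. Put $Q_r=\Pi_r-\Pi_{r-1}$. For $h\in(\R^k)^n$ write $h^r=Q_rh$, denote its blocks by $h_i^r\in\R^k$, and set $\lambda_i=\sum_r|h_i^r|$.

Let $\mathcal T$ be the experiment whose $h$-th measure has density $e^{\ip h\eta}/\E e^{\ip h\eta}$ with respect to the law of $\eta=(\eta_1,\dots,\eta_n)$. Let $\mathcal N=\{N(h,\Id)\}$.

\begin{theorem}\label{key}
Under (C1) and (C2), for every finite decision problem,
\[
|V(\mathcal T)-V(\mathcal N)|\le C\sqrt\kappa\sum_h\pi_h\sum_{r=0}^J\Big((r+1)\,\ell_r\sum_ie^{CT\lambda_i}|h_i^r|^2\Big)^{1/2}.
\]
\end{theorem}

\subsection{Interpolation and resampling}
Let $\eta'$ be a copy of $\eta$, let $\varepsilon$ be standard normal in $(\R^k)^n$, and let $\sigma_1,\dots,\sigma_n$ be uniform on $[0,1]$. All of these are independent of each other and of $\eta$. Put $\delta=\eta'-\eta$. For $\phi\in[0,\pi/2]$ write $\cs=\cos\phi$, $\sn=\sin\phi$, and
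\begin{gather*}
Y=\cs\eta+\sn\varepsilon,\qquad M_h(\phi)=\log\E e^{\ip hY},\qquad \Lambda_h(y)=e^{\ip hy-M_h(\phi)},\\
F(y)=\max_z\sum_hw(z,h)\Lambda_h(y),\qquad\Psi(\phi)=\E F(Y).
\end{gather*}
Then $\Psi(0)=V(\mathcal T)$ and $\Psi(\pi/2)=V(\mathcal N)$. Let $z(y)$ be the first maximizing action and put $w_h(y)=w(z(y),h)$. For random variables $U_h$ indexed by $h$, write
\[
[U]=\sum_h\E\big(w_h(Y)\Lambda_h(Y)U_h\big).
\]

The maximum of finitely many smooth functions of a real variable is absolutely continuous. At almost every point its derivative equals that of any function attaining the maximum. We apply this to $\phi\mapsto F(Y)$ and use Fubini's theorem. Since $\eta'$ is centered and independent of $Y$, we find that $\Psi$ is absolutely continuous, with
\begin{equation}\label{deriv}
\Psi'(\phi)=\big[\,\cs\ip h\varepsilon+\sn\ip h\delta-M_h'(\phi)\,\big]\quad\text{a.e.}
\end{equation}

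Fix $\phi\in(0,\pi/2)$. Put $\rho=\cs/\sn$ and $e(v)=\exp(\rho\ip v\varepsilon-\rho^2|v|^2/2)$. Let $v$ be a function of $(\eta,\eta',\sigma)$. Shifting $\varepsilon$ by $\rho v$ shows that
\begin{equation}\label{CM}
\E\,G(Y+\cs v,\eta,\eta',\sigma)=\E\,G(Y,\eta,\eta',\sigma)\,e(v)
\end{equation}
whenever either side is integrable.

Let $R_i$ be the largest $r$ with $\rho^2\ell_r|\delta_i|^2\le1$, and put $R_i=-1$ if there is none. Define
\[
x_i=\cs\sum_{r>R_i}\ip{h_i^r}{\delta_i},\qquad\omega_i=(e^{x_i}-1)/x_i,
\]
with $\omega_i=1$ if $x_i=0$. For each of the two signs define scalars $b_{ri}^\pm$ and vectors $v_{ri}^\pm$ by
\[
\begin{array}{lll}
b_{ri}^\pm=1,& v_{ri}^\pm=(\Pi_{r-1}+\sigma_iQ_r)\iota_i\delta_i,&\text{if }r\le R_i,\\[2pt]
b_{ri}^-=\omega_i,& v_{ri}^-=\Pi_{R_i}\iota_i\delta_i,&\text{if }r>R_i,\\[2pt]
b_{ri}^+=-\omega_i,& v_{ri}^+=0,&\text{if }r>R_i.
\end{array}
\]
In every case
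\begin{equation}\label{vprop}
v_{ri}^\pm=\sum_{l\le r}\tau_{il}Q_l\iota_i\delta_i,\qquad \rho|v_{ri}^\pm|\le1,\qquad|v_{ri}^\pm|^2\le\ell_r|\delta_i|^2,
\end{equation}
with random coefficients $\tau_{il}\in[0,1]$. Finally put
\[
A_i^\pm=\sum_r\ip{h_i^r}{\delta_i}\,b_{ri}^\pm\,e(v_{ri}^\pm).
\]

\begin{lemma}\label{sandwich}
We have $[A_i^-]\le0\le[A_i^+]$. Moreover $\E\Lambda_h(Y)A_i^\pm=0$ for each $h$.
\end{lemma}

\begin{proof}
Write $u=\cs\iota_i\delta_i$ and $\Pi=\Pi_{R_i}$. Since $Y+u$ has the same law as $Y$,
\[
0=\E\{F(Y+\Pi u)-F(Y)\}+\E\{F(Y+u)-F(Y+\Pi u)\}=:S_1+S_2 .
\]
Integrate the derivative of $F$ along the polygon with vertices $Y+\Pi_ru$, $-1\le r\le R_i$, and then apply (\ref{CM}). This gives
\[
S_1=\cs\Big[\sum_{r\le R_i}\ip{h_i^r}{\delta_i}\,e(v_{ri}^\pm)\Big].
\]
Using the action $z(y)$ at the point $y+v$, we get
\begin{equation}\label{convex}
F(y+v)-F(y)\ge\sum_hw_h(y)\Lambda_h(y)\big(e^{\ip hv}-1\big).
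\end{equation}
Take $y=Y+\Pi u$ and $v=u-\Pi u$, so that $\ip hv=x_i$. With (\ref{CM}) this yields
\[
S_2\ge\big[(e^{x_i}-1)\,e(\Pi\iota_i\delta_i)\big].
\]
Next, exchanging $\eta_i$ and $\eta_i'$ sends $Y$ to $Y+u$ and $u$ to $-u$, and it leaves $R_i$ unchanged. Hence, by (\ref{convex}) again,
\[
S_2=\E\{F(Y)-F(Y+u-\Pi u)\}\le\big[1-e^{x_i}\big].
\]
Since $e^{x_i}-1=\cs\,\omega_i\sum_{r>R_i}\ip{h_i^r}{\delta_i}$, the first assertion follows.

The variables $A_i^\pm$ do not depend on the decision problem. In the problem with one parameter point, one action and gain $1$, (\ref{convex}) is an equality. This proves the second assertion.
\end{proof}

Define
\[
U_r^\pm=\cs\ip{h^r}\varepsilon+\sn\sum_i\ip{h_i^r}{\delta_i}\big(1-b_{ri}^\pm e(v_{ri}^\pm)\big),\qquad U^\pm=\sum_rU_r^\pm-M_h'(\phi).
\]
By (\ref{deriv}) we have $\Psi'=[U^\pm]+\sn\sum_i[A_i^\pm]$. So Lemma \ref{sandwich} gives $[U^+]\le\Psi'\le[U^-]$.

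Let $\mathbf P_h$ be the probability measure with density $\Lambda_h(Y)$, and write $\E_h$ and $\Var_h$ for its expectation and variance. The expression in brackets in (\ref{deriv}) has mean zero under $\mathbf P_h$. By the lemma, so does $U^\pm$. As $0\le w_h\le\pi_h$, we conclude that
\begin{equation}\label{sd}
|\Psi'(\phi)|\le\max_\pm\sum_h\pi_h\sum_r\big(\Var_hU_r^\pm\big)^{1/2}.
\end{equation}

\subsection{A variance estimate}

\begin{lemma}\label{var}
Let $\varpi_r=\min(1,\kappa\ell_r\rho^2)$. For either sign,
\[
\Var_hU_r^\pm\le C(r+1)(\kappa\ell_r+\varpi_r^2)\sum_ie^{CT\lambda_i}|h_i^r|^2 .
\]
\end{lemma}

\begin{proof}
Fix $r$ and the sign, and abbreviate $v_i=v_{ri}^\pm$ and $\ell=\ell_r$. Let $\Xi_i$ stand for any quantity of the form $Ce^{CT\lambda_i}$.

Under $\mathbf P_h$ the vector $\tilde\varepsilon=\varepsilon-\sn h$ is standard normal. The triples $(\eta_i,\eta_i',\sigma_i)$ are independent of it and of each other. The $i$-th triple has density $\nu_i=e^{\cs\ip{h_i}{\eta_i}}/\E e^{\cs\ip{h_i}{\eta_i}}$ with respect to its original law. Let $\tilde e$ be defined like $e$, with $\tilde\varepsilon$ in place of $\varepsilon$. Then
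\[
b_{ri}^\pm e(v_i)=b_i\,\tilde e(v_i),\qquad\text{where}\quad b_i=b_{ri}^\pm e^{\cs\ip h{v_i}} .
\]

Both $|x_i|$ and $|\ip h{v_i}|$ are at most $\lambda_i|\delta_i|\le2T\lambda_i$. Further,
\[
0\le\log\E e^{\cs\ip{h_i}{\eta_i}}\le\min(T\lambda_i,\lambda_i^2e^{T\lambda_i}),\qquad \lambda_i\le T^{-1}e^{T\lambda_i}\le\sqrt\ell\,e^{T\lambda_i}.
\]
Put $N_i=1+|\eta_i|+|\eta_i'|$ and $G_i=\{r\le R_i\}=\{\rho^2\ell|\delta_i|^2\le1\}$. The preceding bounds give
\begin{equation}\label{weights}
\nu_i+|b_i|\le\Xi_i,\qquad\quad |b_i-1|+|\nu_ib_i-1|\le\Xi_i\sqrt\ell\,N_i\quad\text{on }G_i .
\end{equation}
From (C1) we have $\E N_i^4\le C\kappa$, and also
\begin{equation}\label{mom}
\E|\delta_i|^2N_i\le C\sqrt\kappa,\qquad\E|\delta_i|^2\min(1,\rho^2\ell|\delta_i|^2)\le C\varpi_r .
\end{equation}
We decompose the variance by conditioning on $\tilde\varepsilon$.

\emph{The conditional variance.} Given the $i$-th triple, the mean square of $1-b_i\tilde e(v_i)$ equals
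\[
(1-b_i)^2+b_i^2\big(e^{\rho^2|v_i|^2}-1\big)\le\Xi_i\,\ell\,(1+\rho^2)N_i^2 .
\]
Here we used (\ref{vprop}), (\ref{weights}), and the inequality $1<\rho^2\ell|\delta_i|^2$ outside $G_i$. Given $\tilde\varepsilon$, the summands of $U_r^\pm$ are independent. Since $\sn^2(1+\rho^2)=1$, we obtain
\begin{equation}\label{part1}
\E_h\Var_h(U_r^\pm\mid\tilde\varepsilon)\le\kappa\ell\sum_i\Xi_i|h_i^r|^2 .
\end{equation}

\emph{The conditional mean.} Let $\psi_i=\nu_ib_i\ip{h_i^r}{\delta_i}$. Up to an additive constant,
\[
\E_h(U_r^\pm\mid\tilde\varepsilon)=\cs\ip{h^r}{\tilde\varepsilon}-\sn\sum_i\E\,\psi_i\,\tilde e(v_i),
\]
where on the right only the triples are integrated, under their original law. The Hermite expansion of $\tilde e$ and the relation $\sn\rho=\cs$ show that the variance of this expression is $\cs^2\sum_{j\ge1}|Z_j|^2/j!$, where
\[
Z_j=Z_j(\psi)-h^r\mathbf 1\{j=1\},\qquad Z_j(\chi)=\sum_i\E\,\chi_i\,v_i\otimes(\rho v_i)^{\otimes(j-1)},
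\]
and tensors carry the Euclidean norm.

For any scalar weights $\chi_i$,
\begin{equation}\label{tensor}
|Z_j(\chi)|^2\le(r+1)\sum_i\big(\E|\chi_i||\delta_i|\,|\rho v_i|^{j-1}\big)^2 .
\end{equation}
Indeed, by (\ref{vprop}),
\[
Z_j(\chi)=\sum_{l\le r}(Q_l\otimes\Id)\sum_i(\iota_i\otimes\Id)\,\E\,\chi_i\tau_{il}\,\delta_i\otimes(\rho v_i)^{\otimes(j-1)} .
\]
The terms of the outer sum are orthogonal, each $Q_l$ is a contraction, and the terms of the inner sum are orthogonal.

Let $\psi_i^0=\mathbf 1_{G_i}\ip{h_i^r}{\delta_i}$. By (\ref{weights}) and (\ref{mom}),
\[
\E|\psi_i-\psi_i^0||\delta_i|\le\Xi_i|h_i^r|\big(\sqrt{\kappa\ell}+\varpi_r\big).
\]
Together with (\ref{tensor}) and $|\rho v_i|\le1$, this bounds $Z_j(\psi-\psi^0)$ for all $j$. It remains to consider $Z_j(\psi^0)$.

For $j\ge3$ we have $|\rho v_i|^{j-1}\le\min(1,\rho^2\ell|\delta_i|^2)$. Hence (\ref{tensor}) and (\ref{mom}) give $|Z_j(\psi^0)|^2\le C(r+1)\varpi_r^2|h^r|^2$. For $j=2$ the tensor vanishes, because $\delta_i$ is symmetric. For $j=1$,
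\[
Z_1(\psi^0)=\big(\Pi_{r-1}+\tfrac12Q_r\big)\sum_i\iota_i\,\E(\mathbf 1_{G_i}\delta_i\delta_i^\top)\,h_i^r .
\]
Without the indicator this would be exactly $h^r$, since $\E\delta_i\delta_i^\top=2\,\Id$. By (\ref{mom}), $|Z_1(\psi^0)-h^r|\le C\varpi_r|h^r|$.

Thus, for every $j\ge1$,
\[
|Z_j|^2\le(r+1)(\kappa\ell+\varpi_r^2)\sum_i\Xi_i|h_i^r|^2 .
\]
Summing over $j$ with the weights $1/j!$ and adding (\ref{part1}) completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{key}}
Insert Lemma \ref{var} in (\ref{sd}) and integrate over $\phi$. Since $\rho\le1/\phi$,
\[
\int_0^{\pi/2}\varpi_r\,d\phi\le\int_0^\infty\min(1,\kappa\ell_r\phi^{-2})\,d\phi=2\sqrt{\kappa\ell_r},
\]
and the theorem follows.\qed

\section{Application to nonparametrically driven models}\label{appl}

From now on $a,D,m,T$ are as in (\ref{scales}).

\subsection{Approximation by a tilted family}

\begin{lemma}\label{tilt}
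Let the family be $\alpha$-regular and let $\theta\in\Theta$. There is a statistic $\eta$ that satisfies (C1) under $P_\theta$ with $\kappa=CT^{2-2\alpha}$ and has the following property. For $\theta'\in\Theta$ and $h=I(\theta)^{1/2}(\theta'-\theta)$,
\[
\big\|s_{\theta'}-s_\theta\,e^{\ip h\eta/2}\big(\E_\theta e^{\ip h\eta}\big)^{-1/2}\big\|\le CT^{-1-\alpha}e^{3T|h|}.
\]
\end{lemma}

\begin{proof}
Let $\xi=I(\theta)^{-1/2}\dot l_\theta$, and let $\bar\xi$ be $\xi\mathbf 1\{|\xi|\le T/4\}$ minus its mean. By (A3),
\[
\E_\theta|\xi-\bar\xi|^2\le CT^{-2\alpha},\qquad\E_\theta|\bar\xi|^4\le CT^{2-2\alpha}.
\]
The covariance matrix $S$ of $\bar\xi$ is therefore $\Id+O(T^{-\alpha})$. For large $n$ the vector $\eta=S^{-1/2}\bar\xi$ satisfies (C1), and $\E_\theta|\eta-\xi|^2\le CT^{-2\alpha}$. By (A1),
\[
\|s_{\theta'}-s_\theta(1+\ip h\eta/2)\|\le C|h|^{1+\alpha}+C|h|T^{-\alpha}.
\]
With $y=T|h|$ we have $1\le\E_\theta e^{\ip h\eta}\le1+|h|^2e^y$. Taylor's formula then gives
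\[
\big|e^{\ip h\eta/2}\big(\E_\theta e^{\ip h\eta}\big)^{-1/2}-1-\ip h\eta/2\big|\le|h|^2(1+|\eta|^2)e^{2y}.
\]
The $L^2(P_\theta)$-norm of the right side is at most $C|h|^2T^{1-\alpha}e^{2y}$. Substituting $|h|=y/T$ finishes the proof.
\end{proof}

\subsection{Polynomials on the design}
Below, a polynomial means an $\R^k$-valued polynomial of degree at most $q$. By Taylor's formula, on a cube of side $b$ every $f\in\Sigma$ is uniformly within $Cb^\beta$ of a polynomial.

\begin{lemma}\label{poly}
Assume (D). For each half $\cJ$, each dyadic cube $K$ with $n|K|\ge(\log n)^3$ and each polynomial $P$,
\[
\sum_{i\in\cJ,\ t_i\in K}|P(t_i)|^2\ge c\,n|K|\,\|P\|_K^2 .
\]
\end{lemma}

\begin{proof}
Rescale $K$ to the unit cube. By equivalence of norms in finite dimension, the gradient of $P$ is bounded by $C\|P\|_K$. Hence $|P|\ge\|P\|_K/2$ on some dyadic subcube lying a fixed number of generations below $K$. For large $n$, condition (D) applies to this subcube. Its design points are numbered consecutively, so at least $cn|K|$ of them have indices in $\cJ$.
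\end{proof}

\section{Proof of the local result}\label{plocal}

Fix $\cJ$ and $g$. All indices $i$ in this section belong to $\cJ$. For $f\in\Sigma$ put
\[
I_i=I(g(t_i)),\qquad h_i=I_i^{1/2}(f-g)(t_i),\qquad W(f)=\sum_{K\in\cK}e^{CT\|f-g\|_K}.
\]
Let $\eta_i$ be the statistic of Lemma \ref{tilt} at $\theta=g(t_i)$, and form the experiments $\mathcal T$ and $\mathcal N$ of Section \ref{gen} with parameter $h=h(f)$. The experiment $\mathcal N$ is an invertible affine image of $\cG_g^{\cJ}$, so they have the same Bayes values. Each $K\in\cK$ contains at most $Bm\le CT^2$ design points. Hence (\ref{tv}) and Lemma \ref{tilt} give
\begin{equation}\label{step1}
|V(\cE^{\cJ})-V(\mathcal T)|\le CT^{-\alpha}\sum_f\pi_fW(f)^{1/2}.
\end{equation}

We now choose the projections. Let $J\ge1$ be the smallest integer with $m2^{-Jd}<(\log n)^3$. For $0\le r<J$, let $\Pi_r$ project onto the space of vectors $(I_i^{1/2}P(t_i))_i$, where $P$ is a polynomial on each dyadic cube of side $a2^{-r}$. These spaces increase with $r$. Put $\Pi_J=\Id$.

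Let $v$ be in the range of $\Pi_r$, $r<J$, and let $K'$ be a dyadic cube of side $a2^{-r}$. By Lemma \ref{poly} and (A2),
\begin{equation}\label{lev}
\max_{t_i\in K'}|v_i|^2\le C\,\frac{2^{rd}}m\sum_{t_i\in K'}|v_i|^2 .
\end{equation}
By duality, (C2) holds with $\ell_r=C_12^{rd}/m$ for $r<J$ and $\ell_J=1$, where $C_1$ is a large constant.

The projection $\Pi_r$ acts separately on each cube $K'$, and $K'$ contains at most $Bm2^{-rd}$ design points. So (\ref{lev}) also shows that, for every vector $v$,
\[
\max_{t_i\in K'}|(\Pi_rv)_i|\le C\max_{t_i\in K'}|v_i| .
\]
On $K'$ the function $f-g$ is within $C2^{-r\beta}/T$ of a polynomial. Therefore $|(h-\Pi_rh)_i|\le C2^{-r\beta}/T$. It follows that, for $t_i\in K\in\cK$,
\[
|h_i^0|\le C\|f-g\|_K,\qquad|h_i^r|\le C2^{-r\beta}/T\quad(1\le r\le J).
\]
In particular $T\lambda_i\le C(1+T\|f-g\|_K)$. After enlarging the constant in the definition of $W$, we get
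\[
\sum_ie^{CT\lambda_i}|h_i^r|^2\le C2^{-2r\beta}W(f),\qquad0\le r\le J .
\]

Since $\beta>d/2$,
\begin{multline*}
\sum_{r=0}^J\sqrt{(r+1)\ell_r}\;2^{-r\beta}\le\frac C{\sqrt m}\sum_{r\ge0}\sqrt{r+1}\;2^{-r(\beta-d/2)}\\
+C\sqrt{\log n}\,\Big(\frac{(\log n)^3}m\Big)^{\beta/d}\le\frac CT .
\end{multline*}
As $\sqrt\kappa=CT^{1-\alpha}$, Theorem \ref{key} shows that $|V(\mathcal T)-V(\mathcal N)|$ is also bounded by the right side of (\ref{step1}). In view of (\ref{scales}), this proves Theorem \ref{local}.\qed

\section{Proof of the global result}\label{pglobal}

\subsection{A preliminary estimator}
We use Birg\'e's method of estimation by tests \cite{Bi}, separately on each cube. Exponential tails on the individual cubes take the place of a bound in the supremum norm, which would cost a logarithm.

\begin{lemma}\label{est}
Assume (A1), (A2) and (D). In $\cE^{\cJ}$ there is an estimator $\hat f$ with finitely many values, all of them centers, such that
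\[
P_f\big(T\|f-\hat f\|_K>y\big)\le Ce^{-cy^2},\qquad f\in\Sigma,\quad K\in\cK,\quad y>0 .
\]
\end{lemma}

\begin{proof}
Fix $K$. Sums over $i$ will run over those $i\in\cJ$ with $t_i\in K$. Every element of $\Sigma$ is within $C_2/T$ of a polynomial on $K$. Let $\Sigma_K$ be a maximal subset of $\Sigma$ whose elements are more than $M/T$ apart in $\|\cdot\|_K$, where $M\ge3C_2$ is a constant.

The polynomials that approximate the elements of $\Sigma_K$ are $C_2/T$-separated in a space of fixed dimension. So a ball of radius $y/T$, $y\ge M$, contains at most $Cy^C$ elements of $\Sigma_K$. In particular $\Sigma_K$ is finite. If $M$ is large enough, Lemma \ref{poly} and (A2) give
\[
\sum_i\|s_{g(t_i)}-s_{g'(t_i)}\|^2\ge cT^2\|g-g'\|_K^2,\qquad g,g'\in\Sigma_K .
\]

With the convention $0/0=0$, put
\begin{gather*}
S(g,g')=\sum_i\frac{s_{g'(t_i)}-s_{g(t_i)}}{s_{g'(t_i)}+s_{g(t_i)}}(X_i),\\
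\mathcal D(g)=\max\{\|g-g'\|_K:\ g'\in\Sigma_K,\ S(g,g')\ge0\}.
\end{gather*}
On $K$, let $\hat f$ be a minimizer of $\mathcal D$ over $\Sigma_K$. Choose $g_0\in\Sigma_K$ with $\|f-g_0\|_K\le M/T$. Since $S$ is antisymmetric,
\[
\|\hat f-g_0\|_K\le\max\{\mathcal D(\hat f),\mathcal D(g_0)\}=\mathcal D(g_0).
\]
By (A1) and (A2), $\sum_i\|s_{f(t_i)}-s_{g_0(t_i)}\|^2\le C$. Lemma \ref{test} and Markov's inequality now yield
\[
P_f\big(S(g_0,g)\ge0\big)\le C\exp(-cT^2\|g-g_0\|_K^2),\qquad g\in\Sigma_K .
\]
Sum this over all $g$ with $T\|g-g_0\|_K>y$, grouping them in dyadic shells. The result is $P_f(T\mathcal D(g_0)>y)\le Ce^{-cy^2}$.
\end{proof}

\subsection{Proof of Theorem \ref{global}}
Let $\cJ$ and $\cJ'$ be the two halves, and fix a finite decision problem with $\sum_f\pi_f=1$. We first compare $\cE^{\cJ'}\otimes\cE^{\cJ}$ with $\cE^{\cJ'}\otimes\widetilde\cE^{\cJ}$.

Let $p_f'$ be the density of the observations $x'$ of $\cE^{\cJ'}$. By Fubini's theorem, each of the two Bayes values is an integral over $x'$. The integrand is the value, in the second factor, of the problem with weights $\pi_fp_f'(x')$ and gains $w(z,f)p_f'(x')$.

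For fixed $x'$, apply Theorem \ref{local} to both families, with the center $g=\hat f(x')$ given by Lemma \ref{est}. The experiment $\cG_g^{\cJ}$ is the same for both, because it involves the family only through $I(\cdot)$. Integrating over $x'$ and using Jensen's inequality, we bound the difference of the two values by
\[
C\gamma_n\sum_f\pi_f\Big(\frac1D\sum_{K\in\cK}\E_fe^{CT\|f-\hat f\|_K}\Big)^{1/2}\le C\gamma_n .
\]
The same argument, with the estimator computed in $\widetilde\cE^{\cJ}$, compares $\cE^{\cJ'}\otimes\widetilde\cE^{\cJ}$ with $\widetilde\cE^{\cJ'}\otimes\widetilde\cE^{\cJ}$. The bound for $\Delta$ now follows from (\ref{rand}).

For a random design, the Bayes value is the mean of the Bayes value given the design. Condition (D) concerns at most $2n$ cubes. By Chernoff's bound it fails, for a suitable $B$, with probability at most $4ne^{-c(\log n)^2}=o(\gamma_n)$. This proves the last assertion.\qed

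\subsection{Proof of Corollary \ref{cor}}
In both cases $\Gamma$ maps $\Theta$ into a separable Hilbert space, and there are linear maps $\dot\Gamma_\theta$ with $\dot\Gamma_\theta^*\dot\Gamma_\theta=I(\theta)$ such that $v=\Gamma(\theta')-\Gamma(\theta)$ satisfies
\[
\|v-\dot\Gamma_\theta(\theta'-\theta)\|\le C|\theta'-\theta|^{1+\alpha},\qquad\|v\|\ge c|\theta'-\theta| .
\]
In case (ii) this restates (A1) and (A2). In case (i), apply (A1) at $\theta$ and at $\theta'$ to get
\begin{equation}\label{holder}
\|\dot s_{\theta'}-\dot s_\theta\|\le2A|\theta'-\theta|^\alpha .
\end{equation}
So $\Gamma'(\theta)=2\|\dot s_\theta\|$ is H\"older continuous with exponent $\alpha$, and it is bounded away from zero.

Consider the family of laws of $\Gamma(\theta)+\varepsilon$. Under $\theta$, the root of the likelihood ratio of $\theta'$ to $\theta$ is
\[
\exp\big(\ip v\varepsilon/2-\|v\|^2/4\big)=1+\ip v\varepsilon/2+O_{L^2}(\|v\|^2).
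\]
The score is $\dot\Gamma_\theta^*\varepsilon\sim N(0,I(\theta))$, and the squared distance between the root densities is $2(1-e^{-\|v\|^2/8})$. So this family is $\alpha$-regular with information $I(\cdot)$, and Theorem \ref{global} applies.\qed

\section{Proof of the lower bounds}\label{plower}

We compare Bayes risks under product priors, following Brown and Zhang \cite{BZ}. Nonuniform priors were used to obtain rates in \cite{RS}.

Let $\psi$ be a smooth function with values in $[0,1]$, supported in $(0,1)^d$ and equal to $1$ on $[1/4,3/4]^d$. Let $\psi_K$ be its copy rescaled to $K\in\cK$, and let $\theta_0$ be an interior point of $\Theta$. If $c_1$ is small and $u=c_1/T$, then $\Sigma$ contains all the functions
\[
f_\omega=\theta_0+u\sum_{K\in\cK}\omega_K\psi_K,\qquad\omega_K\in\{-1,0,1\}.
\]
For $t_i\in K$ put $u_i=u\psi_K(t_i)$. By (D), each $K$ contains at most $Bm$ design points, and at least $cm$ of them have $u_i=u$. Hence
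\begin{equation}\label{sums}
\sum_{t_i\in K}u_i^j\asymp u^{j-2},\qquad j=2,3,4 .
\end{equation}

\subsection{Proof of Theorem \ref{lower}(i)}
The upper bound follows from Corollary \ref{cor} and $\Delta\le1$. For the lower bound, let $\tau=\E\dot l^{\,3}$, where the score and all expectations are taken at $\theta_0$. For small $v>0$ put
\[
w=s_{\theta_0+v}/s_{\theta_0}-1,\qquad\Gamma_v=\Gamma(\theta_0+v)-\Gamma(\theta_0).
\]
Let $\zeta=iy$ be purely imaginary, with the convention $0^\zeta=0$. We claim that
\begin{equation}\label{expand}
\E(1+w)^{2\zeta}=e^{\zeta(\zeta-1)\Gamma_v^2/2}+\frac\tau{12}\zeta(\zeta-1)(2\zeta-1)v^3+O\big((1+|y|)^4v^4\big).
\end{equation}

Write $w=x+r$ with $x=v\dot l/2$. By (A1) and (A3), $\E(x^4+r^2)\le Cv^4$. Moreover,
\begin{multline*}
\big|(1+w)^{2\zeta}-1-2\zeta w-\zeta(2\zeta-1)w^2-\tfrac23\zeta(\zeta-1)(2\zeta-1)x^3\big|\\
\le C(1+|y|)^4(x^4+r^2).
\end{multline*}
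If $|r|\le|x|\le1/4$, this follows from Taylor's formula and $|w^3-x^3|\le7x^2|r|$. Otherwise $w^2+|x|^3\le C(x^4+r^2)$, and the left side is always at most $C(1+|y|)^4(w^2+|x|^3)$.

Put $H=\|s_{\theta_0+v}-s_{\theta_0}\|^2$. Then $\E w=-H/2$. Also $\E w^2=H+O(v^4)$, because by (A1) and (A3) the set $\{s_{\theta_0}=0\}$ has $P_{\theta_0+v}$-probability $O(v^4)$. Finally, integrating over $[\theta_0,\theta_0+v]^2$ and using (\ref{holder}),
\begin{align*}
0\le\tfrac14\Gamma_v^2-H&=\iint\big(\|\dot s_\theta\|\|\dot s_{\theta'}\|-\ip{\dot s_\theta}{\dot s_{\theta'}}\big)\,d\theta\,d\theta'\\
&\le\tfrac12\iint\|\dot s_\theta-\dot s_{\theta'}\|^2\,d\theta\,d\theta'\le Cv^4 .
\end{align*}
These relations prove (\ref{expand}).

Fix $K$. Let $\Lambda$ and $\widetilde\Lambda$ be the likelihood ratios of $\omega_K=1$ to $\omega_K=0$ in $\cE^n$ and in $\cG^n$, and take expectations under $\omega_K=0$. Then $\E\Lambda^\zeta=\prod_ia_i$ and $\E\widetilde\Lambda^\zeta=\prod_ib_i$, where $a_i$ is the left side of (\ref{expand}) and $b_i$ is the first term on its right side, both at $v=u_i$. All these factors have modulus at most $1$. We use
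\begin{gather*}
\prod_ia_i-\prod_ib_i=\sum_i(a_i-b_i)\prod_{j<i}a_j\prod_{j>i}b_j,\\
\Big|\prod_{j<i}a_j\prod_{j>i}b_j-\prod_jb_j\Big|\le\sum_j|a_j-b_j|+|1-b_i|\le C(1+|y|)^4u .
\end{gather*}
With $\sigma^2=\sum_i\Gamma_{u_i}^2\asymp1$, relations (\ref{sums}) and (\ref{expand}) give
\[
\E\Lambda^\zeta-\E\widetilde\Lambda^\zeta=\frac\tau{12}\,\zeta(\zeta-1)(2\zeta-1)\,e^{\zeta(\zeta-1)\sigma^2/2}\sum_iu_i^3+O\big((1+|y|)^8u^2\big).
\]

Let $\chi\in C_c^\infty(0,\infty)$. Integrating the last display against the Fourier transform of $\chi\circ\exp$, we obtain
\[
\E\chi(\Lambda)-\E\chi(\widetilde\Lambda)=\tau\,c_\chi(\sigma^2)\sum_iu_i^3+O(u^2),
\]
with $c_\chi$ continuous. For each $\sigma^2>0$ some $\chi$ has $c_\chi(\sigma^2)\ne0$, since a nonzero Schwartz function has a nonzero Fourier transform. By compactness, there is a fixed finite set of functions $\chi$ such that, for every $K$, one of them satisfies $|\E\chi(\Lambda)-\E\chi(\widetilde\Lambda)|\ge cu$.

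Now $\chi(\Lambda)=-\int_0^\infty\chi''(x)\min(x,\Lambda)\,dx$. Also, $\E\min(x,\Lambda)/(1+x)$ is the Bayes error for deciding between $\omega_K=0$ and $\omega_K=1$ at prior odds $x$. So for each $K$ there is a prior under which the Bayes errors in the two experiments differ by at least $cu$. The difference has the same sign for at least half of the cubes; set $\omega_K=0$ on the others. Lemma \ref{ham} gives $\Delta(\cE^n,\cG^n)\ge c\min(1,u\sqrt D)$, and $u\sqrt D\asymp\gamma_n$.\qed

\subsection{Proof of Theorem \ref{lower}(ii)}
Only the case $\beta\le d/2$ needs proof. Put a bump of width $1/N$ and height $v=c_1n^{-1/2}\le c_1N^{-\beta}$ at any subset of the grid points. In this way the values $f(t_i)\in\{\theta_0,\theta_0+v\}$ can be chosen freely within $\Sigma$.

By (A1), the likelihood ratio of one observation is $1+v\dot l+o(v)$ in $L^1(P_{\theta_0})$. At prior odds $1+xv$ the Bayes error is therefore
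\[
\frac{1+v\,\E\min(x,\dot l)+o(v)}{2+xv}.
\]
The same formula holds in the Gaussian family, whose score is normal. The function $x\mapsto\E\min(x,\dot l)$ determines the law of $\dot l$. So for some $x$ the two errors differ by at least $cv$. Lemma \ref{ham}, applied to these $n$ two-point problems, gives $\Delta(\cE^n,\cG^n)\ge c$.\qed

\subsection{Proof of Theorem \ref{gam}}
Here $s(x)$ is proportional to $x_+^{\alpha+1/2}e^{-x/2}$. For small $v>0$,
\[
\|s'(\cdot+v)-s'\|^2\le C\int_0^{2v}x^{2\alpha-1}dx+Cv^2\Big(1+\int_v^1x^{2\alpha-3}dx\Big)\le Cv^{2\alpha}.
\]
So the family is $\alpha$-regular by Section \ref{ex}.

For the lower bound, let the $\omega_K$ be independent and uniform on $\{-1,0,1\}$, and put $\sigma_K^2=I\sum_{t_i\in K}u_i^2\le C$. The statistician may abstain, with gain $0$, or name a cube $K$, with gain
\[
1\ \text{ if }\omega_K=0,\qquad-\tfrac1{216}\ \text{ if }\omega_K=-1,\qquad-54e^{\sigma_K^2}\ \text{ if }\omega_K=1 .
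\]
The gains are uniformly bounded. By (\ref{rand}), $\Delta(\cE^n,\cG^n)$ is at least a constant times the difference of the optimal mean gains.

Let $p_{-1},p_0,p_1$ be the three likelihoods of the observations in $K$. In $\cG^n$ they satisfy $p_{-1}p_1=e^{-\sigma_K^2}p_0^2$. The inequality between the arithmetic and geometric means gives
\[
p_{-1}/216+54e^{\sigma_K^2}p_1\ge p_0 .
\]
So no action has positive posterior gain, and the optimal mean gain in $\cG^n$ is $0$.

In $\cE^n$, naming $K$ has posterior gain at least $1/218$ on the event
\[
\Omega_K=\{p_1=0,\ p_0>0,\ p_{-1}\le108\,p_0\}.
\]
We bound its probability from below, given $\omega_K=0$. For each $t_i\in K$ with $u_i=u$, consider the event
\[
u/2<\xi_i<u,\qquad\min_{j\ne i}\xi_j\ge u,\qquad\prod_{j\ne i}\frac{p(\xi_j+u_j)}{p(\xi_j)}\le4,
\]
where $j$ runs over the design points in $K$. These events are disjoint. Each of them implies $\Omega_K$, since $p(\xi_i-u)=0$ and $p(\xi_i+u)/p(\xi_i)\le27$.

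The first condition has probability at least $cu^{2+2\alpha}$ and is independent of the other two. The second fails with probability $O(mu^{2+2\alpha})=o(1)$. The third fails with probability at most $1/4$, by Markov's inequality. Hence $\Omega_K$ has probability at least $cmu^{2+2\alpha}\ge cT^{-2\alpha}$.

Under the prior the events $\Omega_K$ are independent, so one of them occurs with probability at least $c\min(1,DT^{-2\alpha})$. Name the first such cube, and abstain if there is none. The mean gain of this rule is at least $c\min(1,\gamma_n^2)$. The last assertion of the theorem follows from this bound and Corollary \ref{cor}.\qed

\section{Appendix}

\subsection{Smoothness implies the tail condition}

\begin{lemma}\label{auto}
Let $\alpha<1$ and $\sup_{\theta\in\Theta}\|\dot s_\theta\|<\infty$. Suppose that, for some $\epsilon>0$, the family is defined on the closed $\epsilon$-neighborhood of $\Theta$ and (A1) holds whenever $\theta\in\Theta$ and $|\theta'-\theta|\le\epsilon$. Then (A3) holds, with a possibly larger constant.
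\end{lemma}

\begin{proof}
It suffices to treat one coordinate $\dot s$ of $\dot s_\theta$. Write $s=s_\theta$ and let $0<v\le\epsilon$. On the set $\{v|\dot s|>2s\}$, one of the functions $s\pm v\dot s$ is smaller than $-v|\dot s|/2$. Root densities are nonnegative, so (A1), applied in both directions, gives
\[
\int_{\{v|\dot s|>2s\}}\dot s^2\,d\mu\le8A^2v^{2\alpha}.
\]
Letting $v\to0$ shows that $\dot s=0$ almost everywhere on $\{s=0\}$. Thus $\dot l=2\dot s/s$ is well defined, and $\E_\theta\dot l^{\,2}\mathbf 1\{|\dot l|>x\}\le Cx^{-2\alpha}$ for all $x>0$. Finally,
\[
\E_\theta\,\dot l^{\,2}\min(1,\dot l^{\,2}/y^2)=y^{-2}\int_0^y2x\,\E_\theta\dot l^{\,2}\mathbf 1\{|\dot l|>x\}\,dx\le\frac{Cy^{-2\alpha}}{1-\alpha}.\qedhere
\]
\end{proof}

\subsection{An exponential inequality}
The test statistic in the next lemma is that of Baraud and Birg\'e \cite{BB}. We include a proof of the bound that we need.

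\begin{lemma}\label{test}
Let $s,s_0,s_1$ be root densities and let $\psi=(s_1-s_0)/(s_1+s_0)$, with $0/0=0$. Then
\[
\int e^{\psi/16}s^2\,d\mu\le\exp\big(\|s-s_0\|^2-\tfrac1{128}\|s_1-s_0\|^2\big).
\]
\end{lemma}

\begin{proof}
Put $\bar s=(s_0+s_1)/2$, $b=(s_1-s_0)/2$ and $r=s-s_0$. Then $|\psi|\le1$, $\psi\bar s=b$, $\int\psi\bar s^2d\mu=0$ and $s=\bar s+(r-b)$. Hence
\begin{gather*}
\int\psi s^2d\mu\le2\ip b{r-b}+\|r-b\|^2=\|r\|^2-\|b\|^2,\\
\int\psi^2s^2d\mu\le2\|\psi s_0\|^2+2\|r\|^2\le8\|b\|^2+2\|r\|^2 .
\end{gather*}
Now use $e^x\le1+x+x^2$ for $|x|\le1$.
\end{proof}

\subsection{Products of two-point problems}

\begin{lemma}\label{ham}
Let $\cE$ and $\cG$ each be a product of $D$ two-point experiments, with parameter $\omega\in\{0,1\}^D$. Suppose that for each $j$ there is a prior for $\omega_j$ under which the Bayes errors $p_j$ in $\cE$ and $q_j$ in $\cG$ satisfy $p_j\ge q_j+\epsilon$. Then $\Delta(\cE,\cG)\ge\frac18\min(1,\epsilon\sqrt D)$.
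\end{lemma}

\begin{proof}
We may assume that $\epsilon\le D^{-1/2}$. Put $\nu=\sum_jq_j$. Let $G$ increase linearly from $0$ to $1$ on $[\nu-3\sqrt D,\nu+3\sqrt D]$ and be constant on either side. Use the product prior. An action is a guess of $\omega$, and its loss is $G$ evaluated at the number of wrong coordinates.

The posterior is a product measure, so the coordinatewise Bayes rule is optimal. Let $N_x$ be a sum of independent Bernoulli variables with parameters $q_j+x$. The Bayes risk is $\E G(N_0)$ in $\cG$, and at least $\E G(N_\epsilon)$ in $\cE$.

Let $N_x^j$ be $N_x$ without its $j$-th term. For $0\le x\le\epsilon$, its mean is within $\sqrt D$ of $\nu$ and its variance is at most $D/4$. By Chebyshev's inequality,
\[
\frac d{dx}\E G(N_x)=\sum_j\E\{G(N_x^j+1)-G(N_x^j)\}\ge D\cdot\frac34\cdot\frac1{6\sqrt D}=\frac{\sqrt D}8 .
\]
Integrate over $[0,\epsilon]$ and apply (\ref{rand}).
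\end{proof}

\end{document}
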